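\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CK}{\mathcal{K}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Global stability of rarefaction waves]{Global stability of rarefaction waves and plasma oscillations for the Navier-Stokes-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rarefaction waves of the quasineutral Euler system are globally stable for the one-dimensional two-fluid Navier-Stokes-Poisson system. The $H^1$ perturbation, the initial electric field and the wave strength may all be arbitrarily large, and the masses, viscosities and adiabatic exponents of the two fluids are unrelated. The proof measures each fluid in its own mass coordinate, in which the critical electric term of the energy identity has a favorable sign. It also applies to ions under the Boltzmann relation. We then answer a question of Duan and Liu on the two-fluid potential. Even for small smooth perturbations the potential need not converge, and its growth bound $O(t)$ is sharp. However, it converges uniformly to the predicted profile once the plasma frequencies are removed by a fixed filter in time.
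\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Viscous ions $(\al=i)$ and electrons $(\al=e)$ which interact through their electrostatic field are described on the line by the two-fluid Navier-Stokes-Poisson (NSP) system
\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\pa_tn_\al+\pa_x(n_\al u_\al)=0,\\[2mm]
m_\al n_\al(\pa_tu_\al+u_\al\pa_xu_\al)+\pa_xP_\al(n_\al)=q_\al n_\al E+\mu_\al\pa_x^2u_\al,\\[2mm]
\pa_xE=n_i-n_e,\quad E=\pa_x\phi,\qquad t>0,\ x\in\R.
\end{array}\right.
\end{equation}
The unknowns are the densities $n_\al>0$, the velocities $u_\al$ and the electric field $E$, whose potential is $\phi$. The charges are $q_i=1$, $q_e=-1$, and $P_\al(n)=T_\al n^{\ga_\al}$. The constants $m_\al,T_\al,\mu_\al>0$ and $\ga_\al\geq1$ are arbitrary. Given end states $n_\pm>0$, $u_\pm\in\R$, fix smooth monotone functions $[\bar n,\bar u]$ equal to $[n_\pm,u_\pm]$ for $\pm x\geq1$. We consider all initial data with
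\begin{equation}\label{data}
[n_{\al0}-\bar n,u_{\al0}-\bar u]\in H^1,\quad \inf n_{\al0}>0,\quad E_0\in L^2,\quad \pa_xE_0=n_{i0}-n_{e0}.
\end{equation}

Put $m=m_i+m_e$ and $P=P_i+P_e$. Setting $n_i=n_e$, $u_i=u_e$ and dropping the viscosity leads to the quasineutral Euler system
\begin{equation}\label{Euler}
\pa_tn+\pa_x(nu)=0,\qquad mn(\pa_tu+u\pa_xu)+\pa_xP(n)=0,
\end{equation}
and to the potential
\[
\phi=\Psi(n):=\int_1^n\frac{m_eP_i'(s)-m_iP_e'(s)}{ms}\,ds.
\]
Let $[n^R,u^R](x/t)$ solve the Riemann problem for \eqref{Euler} with the states $[n_\pm,u_\pm]$, cf.~\cite{Sm}. Our only assumption on these states is:
\begin{equation}\label{R}
\text{the Riemann solution contains neither a shock nor a vacuum.}
\end{equation}
It thus consists of at most two rarefaction waves, of any strength. In the isothermal case $\ga_i=\ga_e=1$, \eqref{R} reads $u_+-u_-\geq\sqrt{(T_i+T_e)/m}\,|\ln(n_+/n_-)|$. Duan and Liu \cite{DL} formulated the expectation that, uniformly in $x$ as $t\to+\infty$,
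\begin{gather}
[n_\al,u_\al](t,x)-[n^R,u^R](x/t)\to0,\qquad \al=i,e,\label{exp1}\\
\phi(t,x)-\Psi(n^R(x/t))\to0.\label{exp2}
\end{gather}

For the isentropic Navier-Stokes equations, the stability of rarefaction waves goes back to Matsumura-Nishihara \cite{MN86}, who treated large data in \cite{MN92}. For two charged fluids with equal parameters, the outflow problem was studied by Duan-Yang \cite{DY}. Duan-Liu \cite{DL} proved \eqref{exp1} for the isothermal system \eqref{NSP} with general masses and temperatures. They considered one rarefaction wave of any strength and small $H^1$ perturbations of a slowly varying approximation of it. They also proved the analogous theorem for ions under the Boltzmann relation, and they left \eqref{exp2} open for two fluids. A heat-conducting two-fluid model was treated in \cite{DLYZ}.

Large perturbations were considered by Zhang-Zhao-Zhao \cite{ZZZ}, for weak rarefaction waves, and by Wu-Xu-Zhang for the heat-conducting two-fluid system, with weak waves and adiabatic exponent close to one. For these two works we follow the accounts in \cite{GSW,ZZ}. For one-fluid models, Shim \cite{Sh} proved the stability of a weak shock-rarefaction pattern under small perturbations. In the heat-conducting case, Zhang-Zhao \cite{ZZ} obtained convergence to constant states for large data, and Guo-Song-Wang \cite{GSW} the stability of weak composite waves under large perturbations. In each of these results on wave patterns, the perturbation or the wave is small.

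The present paper removes both restrictions and answers the question \eqref{exp2}.
\begin{itemize}
\item Under \eqref{data} and \eqref{R} alone, the solution is global and satisfies \eqref{exp1} (Theorem \ref{thm2}). The one-fluid theorem of \cite{DL} also holds without smallness (Theorem \ref{thm1}).
\item For two fluids, \eqref{exp2} is false, already for small smooth perturbations of the kind considered in \cite{DL}. The potential is $O(t)$, and no bound $\beta(t)=o(t)$ holds for generic data. Nevertheless \eqref{exp2} becomes true, for large data, after convolution in time with a fixed kernel that removes the plasma frequencies (Theorem \ref{thmphi}).
\end{itemize}
Our counterexamples decay slowly in $x$. We do not decide whether \eqref{exp2} can fail for compactly supported perturbations.

The main obstacle to large data is the term $\frac12\int E^2\pa_xu^R\,dx$, which enters the Eulerian relative energy identity with the wrong sign. It is critical, because $E$ is not dissipated and $\pa_xu^R\sim1/t$. In \cite{DL} it is absorbed by a weighted difference of the momentum equations, at the price of errors which require smallness. We avoid this term. Each fluid is given its own mass coordinate $M_\al$, normalized by $E=M_i-M_e$, and is compared with the Lagrangian rarefaction wave in that coordinate. The electric work then has the right sign by an exact identity, Lemma \ref{key}, which uses only the monotonicity of the velocity of the wave. The energy estimate closes without any bound on the densities.

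The remaining tools are known ones. The relative energy is that of \cite{MN92}, and the density bounds come from the argument of Kanel' \cite{Ka}. The dissipation $(n_i-n_e)\ln(n_i/n_e)$ has counterparts in \cite{ZZZ,ZZ}. A related transport point of view on two species appears in \cite{DW} for drift-diffusion models, and the filtering of plasma oscillations is familiar from the quasineutral limit \cite{Gr}.

Section 2 treats the two-fluid system and Section 3 the one-fluid system. Section 4 concerns the two-fluid potential. Local existence and an $L^2$ stability estimate are given in the appendix.

\medskip
\noindent{\it Notations.} We write $\|\cdot\|$ for the $L^2(\R)$ norm, $\|f\|_*=\|f\|+\|f\|_{L^\infty}$ and $\langle r\rangle=1+|r|$. Sums run over $\al=i,e$. The positive constants $C$ and $\lambda$ may change from line to line and are independent of time.

\section{Two-fluid case}

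\subsection{Approximate rarefaction waves}
Set $p_\al(v)=P_\al(1/v)$ and $p=p_i+p_e$. In the mass coordinate $y$, the Riemann solution is a function $[v^R,w^R](\eta)$ of $\eta=y/t$, with
\begin{equation}\label{self}
-\eta(v^R)'=(w^R)',\qquad -m\eta(w^R)'+p(v^R)'=0.
\end{equation}
It is constant outside at most two compact intervals, on which $\eta=\pm\sqrt{-p'(v^R)/m}$. Since $p''>0$, the functions $v^R,w^R$ are Lipschitz, their derivatives have bounded variation and compact support, and $|(v^R)'|\leq C(w^R)'$. The Eulerian solution is recovered from
\[
\chi(\eta)=w^R(\eta)+\eta v^R(\eta),\qquad \chi'=v^R,\qquad [n^R,u^R]\circ\chi=[1/v^R,w^R].
\]

Fix $0\leq\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$. For a parameter $t_0\geq1$ put $\tau=t+t_0$ and
\[
[V,W](t,y)=\int\rho(\si)[v^R,w^R](\eta_\si)\,d\si,\qquad \eta_\si=\frac y\tau-\tau^{-2/3}\si.
\]

\begin{lemma}\label{approx}
Let $Z$ be a smooth function of $[V,W]$. With constants independent of $t_0$:

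\noindent$(i)$ $V$ stays in the range of $v^R$, $|\pa_yV|\leq C\pa_yW$, and $[V,W]=[1/n_\pm,u_\pm]$ for $\pm y\geq C\tau$.

\noindent$(ii)$ $|\pa_tZ|+|\pa_yZ|\leq C\tau^{-1}$ and $\|\pa_y^2Z\|_*+\|\pa_t\pa_yZ\|_*\leq C\tau^{-7/6}$.

\noindent$(iii)$ The errors $R_1=\pa_tV-\pa_yW$ and $R_2=m\pa_tW+\pa_yp(V)$ satisfy $\|R_1\|_*+\|R_2\|_*\leq C\tau^{-7/6}$.
\end{lemma}

\begin{proof}
Part $(i)$ is clear. We have $\pa_y\eta_\si=\tau^{-1}$ and $\pa_t\eta_\si=-\tau^{-1}(\eta_\si+\frac13\tau^{-2/3}\si)$, which gives the bound on first derivatives. Mollify a function of bounded variation at scale $\tau^{-2/3}$ in $\eta$. The derivative of the result is $O(\tau^{2/3})$ in $L^\infty$ and $O(1)$ in $L^1$. Hence the second derivatives in $(ii)$ are $O(\tau^{-4/3})$ in $L^\infty_y$ and $O(\tau^{-1})$ in $L^1_y$, and $(ii)$ follows by interpolation. Finally, \eqref{self} and $|v^R(\eta_\si)-V|\leq C\tau^{-2/3}$ give $|R_1|+|R_2|\leq C\tau^{-5/3}$. Both errors vanish for $|y|\geq C\tau$.
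\end{proof}

Let $F=m^{-1}\pa_y\big(m_ep_i(V)-m_ip_e(V)\big)$ be the electric field of the wave. Then
\begin{equation}\label{F}
m_\al\pa_tW+\pa_yp_\al(V)=q_\al F+\frac{m_\al}mR_2,\qquad
\|F\|_*\leq C\tau^{-1/2},\quad \|[\pa_tF,\pa_yF]\|_*\leq C\tau^{-7/6}.
\end{equation}

\subsection{Stability of the rarefaction wave}
A {\it strong solution} on $[0,T]$ is a solution of \eqref{NSP} in the class
\begin{equation}\label{class}
\begin{gathered}
n_\al-\bar n\in C([0,T];H^1),\quad \inf n_\al>0,\quad E\in C([0,T];L^2),\\
u_\al-\bar u\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2).
\end{gathered}
\end{equation}
It satisfies
\begin{equation}\label{Amp}
\pa_tE=-j,\qquad j:=n_iu_i-n_eu_e,
\end{equation}
because $E(t)-E_0+\int_0^tj\,ds$ belongs to $L^2$ and does not depend on $x$. We write
\[
[\widetilde n_\al,\widetilde u_\al](t,x)=[n_\al,u_\al](t,x)-[n^R,u^R]\Big(\frac x{1+t}\Big).
\]

\begin{theorem}\label{thm2}
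Assume \eqref{R}. For all initial data satisfying \eqref{data}, system \eqref{NSP} has a unique global strong solution. It satisfies $C^{-1}\leq n_\al\leq C$ and
\begin{multline}\label{total}
\sup_{t\geq0}\Big\{\sum_\al\|[\widetilde n_\al,\widetilde u_\al]\|_{H^1}^2+\|E\|_{H^2}^2\Big\}\\
+\int_0^{+\infty}\Big\{\sum_\al\|[\pa_x\widetilde n_\al,\pa_x\widetilde u_\al,\pa_x^2u_\al]\|^2+\|\pa_xE\|_{H^1}^2\Big\}dt\leq C.
\end{multline}
Here $C$ depends only on the physical constants, the end states, an upper bound for the norms in \eqref{data} and a lower bound for $n_{\al0}$. Moreover, as $t\to+\infty$,
\begin{equation}\label{limit}
\sup_{x\in\R}\big|[n_\al-n^R(x/t),\,u_\al-u^R(x/t),\,E]\big|+\|\pa_x[n_\al,u_\al,E]\|\to0.
\end{equation}
\end{theorem}

For the proof, define $M_i$ by $\pa_xM_i=n_i$, $\pa_tM_i=-n_iu_i$ and $M_i(0,0)=0$, and put
\[
M_e=M_i-E.
\]
By the Poisson equation and \eqref{Amp}, $\pa_xM_e=n_e$ and $\pa_tM_e=-n_eu_e$. Each $M_\al(t,\cdot)$ is a bi-Lipschitz $C^1$ bijection of $\R$. Let $X_\al(t,\cdot)$ be its inverse, and set
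\[
[v_\al,w_\al,E_\al](t,y)=[1/n_\al,u_\al,E](t,X_\al(t,y)).
\]
Then $\pa_yX_\al=v_\al$ and $\pa_tX_\al=w_\al$. The perturbations are
\[
\tw_\al=w_\al-W,\qquad z_\al=\ln(v_\al/V),\qquad \theta_\al=\pa_yz_\al.
\]
By \eqref{NSP} and \eqref{F}, we have $\pa_tv_\al=\pa_yw_\al$ and
\begin{equation}\label{mom}
m_\al\pa_t\tw_\al+\pa_y\big(p_\al(v_\al)-p_\al(V)\big)=q_\al(E_\al-F)+\mu_\al\pa_y\Big(\frac{\pa_yw_\al}{v_\al}\Big)-\frac{m_\al}mR_2.
\end{equation}
On $[0,T]$, the functions $z_\al,\tw_\al$ belong to $L^\infty_tH^1_y$, and $\pa_t\tw_\al$, $\pa_y^2\tw_\al$, $\pa_t\theta_\al$ belong to $L^2_{t,y}$. This justifies the computations below. Put
\[
\CN(t)=\sum_\al\|[z_\al,\tw_\al]\|_{H^1}^2+\|E\|^2,\qquad \CQ(t)=\int(n_i-n_e)\ln\frac{n_i}{n_e}\,dx.
\]

\begin{proposition}\label{apriori}
There is $t_*\geq1$, depending only on the physical constants and the end states, with the following property. If $t_0\geq t_*$ and a strong solution on $[0,T]$ satisfies $\CN(0)\leq N$, then
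\begin{equation}\label{apr}
\sup_{0\leq t\leq T}\CN(t)+\int_0^T\Big\{\sum_\al\|[\theta_\al,\pa_y\tw_\al,\pa_y^2\tw_\al]\|^2+\CQ\Big\}dt\leq C_N\big(\CN(0)+t_0^{-1/6}\big),
\end{equation}
where $C_N$ is independent of $T$ and $t_0$.
\end{proposition}

No a priori assumption is made for $t>0$. For large $t_0$, \eqref{apr} also shows that small perturbations stay small.

\subsection{A priori estimate}
We start with the identity on which the proof rests.

\begin{lemma}\label{key}
For every strong solution,
\[
\sum_\al q_\al\int E_\al\tw_\al\,dy=-\frac12\frac d{dt}\|E\|^2-\mathcal G,\qquad
\mathcal G=\int n_e\int_{M_e}^{M_i}\big(W(s)-W(M_e)\big)ds\,dx\geq0.
\]
\end{lemma}

\begin{proof}
Change variables by $y=M_\al(t,x)$ in the term of index $\al$. The left-hand side becomes
\[
\int Ej\,dx-\int(M_i-M_e)\big(W(M_i)\pa_xM_i-W(M_e)\pa_xM_e\big)dx.
\]
The first integral is $-\frac12\frac d{dt}\|E\|^2$ by \eqref{Amp}. The second integrand equals
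\[
\pa_x\int_{M_e}^{M_i}(s-M_e)W(s)\,ds+\pa_xM_e\int_{M_e}^{M_i}\big(W(s)-W(M_e)\big)ds.
\]
The function under $\pa_x$ in the first term is $O(E^2)$, so it vanishes at infinity. Since $W$ is nondecreasing, the last integral is nonnegative whichever of $M_i,M_e$ is larger.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Define
\[
\Phi_\al=\int_V^{v_\al}\big(p_\al(V)-p_\al(s)\big)ds,\qquad
\Pi_\al=p_\al(v_\al)-p_\al(V)-p_\al'(V)(v_\al-V),
\]
\[
\CE(t)=\sum_\al\int\Big(\frac{m_\al}2\tw_\al^2+\Phi_\al\Big)dy+\frac12\|E\|^2.
\]
We omit the index $\al$ on $v,w,z,\theta,\Phi,\Pi$ when only one fluid is involved. Fix $K$ with $2/K\leq V\leq K/2$. Both $\Phi$ and $\Pi$ are comparable to $(v-V)^2$ for $1/K\leq v\leq K$, and to $v$ for $v>K$. For $v<1/K$ we have $\Phi\geq\lambda|\ln v|$ and $\Pi\geq\lambda v^{-\ga_\al}$. As $\ga_\al\geq1$, it follows that
\begin{gather}
|v-V|+|z|\leq C(\Phi^{1/2}+\Phi),\qquad \min\{z^2,|z|\}\leq C\Phi,\label{el1}\\
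\frac{(v-V)^2}v+\frac{(p_\al(v)-p_\al(V))^2}{p_\al(v)}\mathbf 1_{\{v\leq V\}}\leq C\Pi,\label{el2}\\
|\{x:n_\al<1/K\}|+\int_{\{n_\al>K\}}n_\al\,dx=\int_{\{v>K\}}v\,dy+|\{y:v<1/K\}|\leq C\CE.\label{el3}
\end{gather}
The proof has three steps.

\medskip
\noindent{\bf Step 1.} {\it Zero-order energy estimate.}

Until \eqref{gron}, the constants do not depend on the solution. Direct differentiation gives
\[
\pa_t\Phi=-\big(p_\al(v)-p_\al(V)\big)\pa_y\tw-\Pi\,\pa_yW+p_\al'(V)(v-V)R_1.
\]
Multiplying \eqref{mom} by $\tw$, summing over $\al$ and using Lemma \ref{key}, we obtain
\begin{multline}\label{energy}
\frac{d\CE}{dt}+\mathcal G+\sum_\al\int\Big(\Pi_\al\pa_yW+\mu_\al\frac{(\pa_y\tw_\al)^2}{v_\al}\Big)dy
=-\int F(w_i-w_e)\,dy-\sum_\al\mu_\al I_\al\\
+\sum_\al\int\Big(p_\al'(V)(v_\al-V)R_1-\frac{m_\al}mR_2\tw_\al\Big)dy,
\end{multline}
where $I_\al=\int v_\al^{-1}\pa_yW\,\pa_y\tw_\al\,dy$. By \eqref{el1} and Lemma \ref{approx}, the last line is at most $C\tau^{-7/6}(1+\CE)$. Next,
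\[
I_\al=\int\pa_yW\,\pa_y\tw\Big(\frac1v-\frac1V\Big)dy-\int\pa_y\Big(\frac{\pa_yW}V\Big)\tw\,dy,
\]
so \eqref{el2} gives
\begin{equation}\label{I}
|I_\al|\leq\frac12\int\frac{(\pa_y\tw)^2}v\,dy+\frac C\tau\int\Pi\,\pa_yW\,dy+C\tau^{-7/6}\|\tw\|.
\end{equation}

For the term containing $F$, introduce the relative displacement $\xi=X_i-X_e$. Since $\pa_t\xi=w_i-w_e$ and $F$ has compact support in $y$,
\[
\int F(w_i-w_e)\,dy=\frac d{dt}\int F\xi\,dy-\int\xi\,\pa_tF\,dy.
\]
We claim that every bounded, compactly supported $f$ satisfies
\begin{equation}\label{xi}
\Big|\int f\xi\,dy\Big|\leq C\|f\|_*(1+\CE).
\end{equation}
Indeed, $\xi(y)=\int(\mathbf 1_{\{M_i(x)<y\}}-\mathbf 1_{\{M_e(x)<y\}})\,dx$. With $M^s=sM_i+(1-s)M_e$, Fubini's theorem yields
\[
\int f\xi\,dy=-\int_0^1\!\!\int E(x)f(M^s(x))\,dx\,ds.
\]
By \eqref{el3}, $\pa_xM^s\geq1/K$ outside a set of measure at most $C\CE$. Hence
\[
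\|f\circ M^s\|^2\leq K\|f\|^2+C\CE\|f\|_{L^\infty}^2,
\]
and \eqref{xi} follows from the Cauchy-Schwarz inequality.

Choose $t_*$ so large that, for $\tau\geq t_*$, the middle term of \eqref{I} is absorbed in \eqref{energy} and
\[
\Big|\int F\xi\,dy\Big|\leq C\tau^{-1/2}(1+\CE)\leq\frac12(1+\CE).
\]
Using \eqref{xi} with $f=\pa_tF$, we arrive at
\begin{equation}\label{gron}
\frac d{dt}\Big(\CE+\int F\xi\,dy\Big)+\frac12\sum_\al\int\Big(\Pi_\al\pa_yW+\mu_\al\frac{(\pa_y\tw_\al)^2}{v_\al}\Big)dy\leq C\tau^{-7/6}(1+\CE).
\end{equation}
From now on $C$ may depend on $N$, and $\delta=\CN(0)+t_0^{-1/6}$. Note that $\CE(0)\leq C\CN(0)$. Gronwall's inequality for $1+\CE+\int F\xi\,dy$ gives $\CE\leq C$. Integrating \eqref{gron} once more, and using \eqref{I}, we get
\begin{equation}\label{step1}
\sup_{0\leq t\leq T}\CE+\sum_\al\int_0^T\Big\{\int\Big(\Pi_\al\pa_yW+\mu_\al\frac{(\pa_y\tw_\al)^2}{v_\al}\Big)dy+\mu_\al|I_\al|\Big\}dt\leq C\delta.
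\end{equation}
In particular, \eqref{el3} and the Poisson equation imply
\begin{equation}\label{Einf}
\|E\|_{L^\infty}\leq\|E\|+\sup_x\int_x^{x+1}(n_i+n_e)\leq C,\qquad \int(n_i+n_e)E^2dx\leq C.
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it Dissipation of $\theta_\al$ and of the charge; bounds on the densities.}

We have
\begin{gather}
\pa_t\theta=\pa_y(\pa_yw/v)-\pa_t\pa_y\ln V,\label{thetat}\\
\pa_y\big(p_\al(v)-p_\al(V)\big)=-\ga_\al p_\al(v)\theta-\ga_\al\big(p_\al(v)-p_\al(V)\big)\pa_y\ln V.\label{py}
\end{gather}
Thus multiplying \eqref{mom} by $\theta$ gives
\begin{equation}\label{kanel}
\frac d{dt}\int\Big(\frac{\mu_\al}2\theta^2-m_\al\tw\theta\Big)dy+\ga_\al\int p_\al(v)\theta^2dy=J_1^\al+J_2^\al+J_3^\al+\int r_\al\theta\,dy.
\end{equation}
Here $r_\al=\frac{m_\al}mR_2-\mu_\al\pa_t\pa_y\ln V$, so $\|r_\al\|\leq C\tau^{-7/6}$, and
\begin{align*}
J_1^\al&=-m_\al\int\tw\,\pa_t\theta\,dy=m_\al\Big(\int\frac{(\pa_y\tw)^2}v\,dy+I_\al+\int\tw\,\pa_t\pa_y\ln V\,dy\Big),\\
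J_2^\al&=-\ga_\al\int\big(p_\al(v)-p_\al(V)\big)\theta\,\pa_y\ln V\,dy,\qquad
J_3^\al=-q_\al\int(E_\al-F)\theta\,dy.
\end{align*}
By \eqref{step1}, $\int_0^T|J_1^\al|\,dt\leq C\delta$.

We split $J_2^\al$ according to the sign of $z$. On $\{z\leq0\}$ we use \eqref{el2} and $(\pa_yV)^2\leq C\pa_yW$. On $\{z>0\}$ the integrand, with its prefactor, equals $-\pa_yp_\al(V)\,\pa_yh(z)$, where
\[
h(z)=\int_0^{\max\{z,0\}}(1-e^{-\ga_\al s})\,ds\leq C\Phi.
\]
That part is therefore $\int h(z)\pa_y^2p_\al(V)\,dy$. Altogether,
\[
J_2^\al\leq\frac{\ga_\al}2\int p_\al(v)\theta^2dy+C\int\Pi\,\pa_yW\,dy+C\tau^{-7/6}.
\]

In $J_3^\al$, \eqref{F} and \eqref{el1} give $|\int F\theta\,dy|=|\int z\,\pa_yF\,dy|\leq C\tau^{-7/6}$. For the rest we return to $x$. Since $z_\al\circ M_\al=-\ln n_\al-\ln V(M_\al)$,
\begin{align*}
-\sum_\al q_\al\int E_\al\theta_\al\,dy&=-\int E\,\pa_x(z_i\circ M_i-z_e\circ M_e)\,dx\\
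&=-\CQ-\int(n_i-n_e)\ln\frac{V(M_i)}{V(M_e)}\,dx.
\end{align*}
The last logarithm is bounded by $C\tau^{-1}|E|$. Also $(a-b)^2\leq(a+b)(a-b)\ln(a/b)$ for $a,b>0$. By \eqref{Einf}, the right-hand side is at most $-\frac12\CQ+C\tau^{-2}$.

Now sum \eqref{kanel} over $\al$ and integrate in time. We use
\[
m_\al\Big|\int\tw\theta\,dy\Big|\leq\frac{\mu_\al}4\|\theta\|^2+C\CE,\qquad \Big|\int r_\al\theta\,dy\Big|\leq C\tau^{-7/6}(1+\mu_\al\|\theta\|^2).
\]
Gronwall's inequality and \eqref{step1} give
\begin{equation}\label{step2}
\sup_{0\leq t\leq T}\sum_\al\mu_\al\|\theta_\al\|^2+\int_0^T\Big\{\sum_\al\int p_\al(v_\al)\theta_\al^2\,dy+\CQ\Big\}dt\leq C\delta.
\end{equation}
Following Kanel', we deduce from \eqref{el1} that
\[
\int_0^{|z(t,y)|}\min\{s,\sqrt s\}\,ds\leq C\|\Phi^{1/2}\|\,\|\theta\|\leq C.
\]
Hence $C^{-1}\leq v_\al\leq C$. Consequently $\|z_\al\|^2\leq C\CE$, $\|\pa_yv_\al\|\leq C$ and $\|n_i-n_e\|^2\leq C\CQ$.

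\medskip
\noindent{\bf Step 3.} {\it Dissipation of $\pa_y^2\tw_\al$.}

Multiplying \eqref{mom} by $-\pa_y^2\tw$ gives
\[
\frac{m_\al}2\frac d{dt}\|\pa_y\tw\|^2+\mu_\al\int\frac{(\pa_y^2\tw)^2}v\,dy=q_\al\int\pa_y(E_\al-F)\,\pa_y\tw\,dy-\int f_\al\,\pa_y^2\tw\,dy,
\]
where
\[
f_\al=-\pa_y\big(p_\al(v)-p_\al(V)\big)+\mu_\al\frac{\pa_y^2W}v-\mu_\al\frac{\pa_yw\,\pa_yv}{v^2}-\frac{m_\al}mR_2.
\]
We have $\|\pa_yE_\al\|^2\leq C\|n_i-n_e\|^2\leq C\CQ$. By \eqref{py} and Sobolev's inequality,
\[
\|f_\al\|^2\leq C\big(\|\theta\|^2+\tau^{-2}+\|\pa_y\tw\|\,\|\pa_y^2\tw\|\big).
\]
Therefore
\begin{equation}\label{step3}
\frac d{dt}\|\pa_y\tw\|^2+\lambda\|\pa_y^2\tw\|^2\leq C\big(\|\theta\|^2+\|\pa_y\tw\|^2+\CQ+\tau^{-2}\big).
\end{equation}
By \eqref{step1} and \eqref{step2}, the time integral of the right-hand side is at most $C\delta$. This proves \eqref{apr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
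Take $t_0=t_*$. Since $M_i(0,0)=0$ and $M_e(0,0)=-E_0(0)$, the number $\CN(0)$ is bounded in terms of the quantities listed in the theorem. Let the solution exist on $[0,T]$. Proposition \ref{apriori} gives the density bounds, and we now transfer \eqref{apr} to the variable $x$.

Let $Y=X_\al-\tau\chi(y/\tau)$. Its derivatives
\[
\pa_yY=v_\al-v^R(y/\tau),\qquad \pa_tY=w_\al-w^R(y/\tau)
\]
are bounded in $L^2_y$, uniformly in time, and $|Y(0,y)|\leq C\langle y\rangle^{1/2}$. Fix $t$ and $A\geq1$. The mean of $Y$ over $|y|\leq A\tau$ is initially $O(\tau^{1/2})$, and during $[0,t]$ it changes by at most $Ct\tau^{-1/2}$. The oscillation of $Y(t,\cdot)$ on this interval is $O(\tau^{1/2})$. Hence $|Y(t,y)|\leq C_A\tau^{1/2}$ for $|y|\leq A\tau$. Since $|X_\al(t,0)|\leq C\tau$ and the densities are bounded above and below, it follows that
\begin{equation}\label{shift}
\Big|\frac{M_\al(t,x)}\tau-\eta(t,x)\Big|\leq C_A\tau^{-1/2}\quad\text{for }|x|\leq A\tau,\qquad \eta(t,x):=\chi^{-1}\Big(\frac x{1+t}\Big).
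\end{equation}

Let $[f,f^r]$ be $[v^R,V]$ or $[w^R,W]$, and put $d=f^r(t,M_\al)-f(\eta)$. If $A$ is fixed large enough, $d$ vanishes for $|x|\geq A\tau$. By \eqref{shift}, $|d|\leq C\tau^{-1/2}$, so $\|d\|\leq C$. Together with \eqref{apr}, this gives $\|[\widetilde n_\al,\widetilde u_\al]\|\leq C$. Next,
\[
\pa_xd=\frac{n_\al}\tau\int\rho(\si)f'\Big(\frac{M_\al}\tau-\tau^{-2/3}\si\Big)d\si-\frac{n^R(x/(1+t))}{1+t}f'(\eta).
\]
Thus $|\pa_xd|\leq C\tau^{-1}(|\widetilde n_\al|+\tau^{-1}+b(\eta))$, where $b(\eta)$ is the oscillation of $f'$ within distance $C\tau^{-1/2}$ of $\eta$. As $f'$ has bounded variation, $\int b^2d\eta\leq C\tau^{-1/2}$. So $\|\pa_xd\|^2\leq C\tau^{-3/2}$, and
\begin{equation}\label{transfer}
\|\pa_x[\widetilde n_\al,\widetilde u_\al]\|^2\leq C\big(\|[\theta_\al,\pa_y\tw_\al]\|^2+\tau^{-3/2}\big).
\end{equation}
The chain rule also gives $\|\pa_x^2u_\al\|^2\leq C(\|\pa_y\tw_\al\|_{H^1}^2+\tau^{-2})$. Finally, $\pa_xE=\widetilde n_i-\widetilde n_e$ and $\|\pa_xE\|^2\leq C\CQ$. This proves \eqref{total} on $[0,T]$, with $C$ independent of $T$. Global existence and uniqueness follow from Lemma \ref{local}.

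It remains to prove \eqref{limit}. The functions $\|\pa_y\tw_\al\|^2$, $\|\theta_\al\|^2$ and $\|\pa_xE\|^2$ are integrable in time. Their derivatives are bounded above by a constant plus an integrable function. This follows from \eqref{step3} for the first, from \eqref{thetat} and \eqref{apr} for the second, and from $\pa_t\pa_xE=-\pa_xj$ for the third. Hence all three tend to zero. Now \eqref{limit} follows from \eqref{transfer}, \eqref{total} and Sobolev's inequality.
\end{proof}

\section{One-fluid case}

Under the Boltzmann relation, the ions satisfy
\begin{equation}\label{one}
\left\{\begin{array}{l}
\pa_tn+\pa_x(nu)=0,\\[2mm]
m_in(\pa_tu+u\pa_xu)+\pa_xP_i(n)=n\pa_x\phi+\mu_i\pa_x^2u,\\[2mm]
\pa_x^2\phi=n-e^{-\phi},\qquad \phi(t,\pm\infty)=-\ln n_\pm.
\end{array}\right.
\end{equation}
The limiting system is \eqref{Euler} with $m_e=0$ and $P_e(n)=n$, so that $\Psi(n)=-\ln n$.

\begin{theorem}\label{thm1}
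Assume \eqref{R}, $[n_0-\bar n,u_0-\bar u]\in H^1$ and $\inf n_0>0$. Then \eqref{one} has a unique global solution with $[n,u]$ as in \eqref{class} and $\phi+\ln\bar n\in C([0,\infty);H^3)$. It satisfies $C^{-1}\leq n\leq C$,
\[
\sup_{t\geq0}\Big\|[n,u,\phi](t)-[n^R,u^R,-\ln n^R]\Big(\frac{\cdot}{1+t}\Big)\Big\|_{H^1}\leq C,
\]
and
\[
\lim_{t\to+\infty}\sup_{x\in\R}\big|[n,u,\phi](t,x)-[n^R,u^R,-\ln n^R](x/t)\big|=0.
\]
\end{theorem}

\begin{proof}
Suppose $n-\bar n\in H^1$ and $0<a\leq n\leq b$. Modify $e^{-\phi}$ outside $[-\ln b,-\ln a]$ so that its derivative lies between two negative constants. The Poisson equation then becomes strongly monotone in $H^1$, and the maximum principle shows that its solution does not see the modification. So there is a unique $\phi$ with $\phi+\ln\bar n\in H^3$, and
\begin{equation}\label{max}
\inf n\leq e^{-\phi}\leq\sup n.
\end{equation}
The map $n\mapsto\phi$ is Lipschitz from $L^2$ to $H^2$ on such densities. Local existence and uniqueness follow as in Lemma \ref{local}, with this map in place of \eqref{Amp}. Moreover,
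\begin{equation}\label{phit}
(-\pa_x^2+e^{-\phi})\pa_t\phi=\pa_x(nu),\qquad \|\pa_t\phi\|_{H^2}\leq C(a,b)\|\pa_x(nu)\|.
\end{equation}

Define
\[
[n_i,u_i]=[n,u],\qquad E=\pa_x\phi,\qquad n_e=e^{-\phi},\qquad u_e=\frac{nu+\pa_tE}{n_e}.
\]
Then $u_e-\bar u\in C([0,T];H^1)$, and \eqref{NSP} and \eqref{Amp} hold with $m_e=\mu_e=0$. Steps 1 and 2 of Section 2.3 apply up to \eqref{step2}. Indeed, every term which would require a bound on $\tw_e$ or on $\|\theta_e\|$ carries a factor $m_e$ or $\mu_e$; in particular $J_1^e=r_e=0$. Kanel's argument bounds $n_i$ above and below, and \eqref{max} does the same for $n_e$. Step 3 and the proof of Theorem \ref{thm2} then apply with $\al=i$. They give global existence, the assertions on $[n,u]$, and
\[
\sup_{t\geq0}\|E\|+\int_0^{+\infty}\|\pa_xE\|^2dt\leq C.
\]
Since $\pa_x^2E=\pa_xn+n_eE$, the function $n-n_e=\pa_xE$ is bounded in $H^1$. By \eqref{phit}, $\|\pa_xE\|^2$ has a bounded time derivative, so it tends to zero. Hence $\|n-e^{-\phi}\|_{L^\infty}\to0$, and the assertions on $\phi$ follow from those on $n$.
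\end{proof}

\section{The potential in the two-fluid case}

\subsection{Large-time behavior of the potential}
For the potential to stay finite, we assume in addition to \eqref{data} that
\begin{equation}\label{fin}
\text{the improper integrals }\int_0^{\pm\infty}E_0\,dx\text{ and }\int_0^{\pm\infty}j(0,x)\,dx\text{ converge.}
\end{equation}
We normalize $\phi(t,-\infty)=\Psi(n_-)$. The value at $+\infty$ cannot in general be prescribed as well, because \eqref{Amp} gives $\frac d{dt}\int E\,dx=-\int j\,dx$. We call the data {\it symmetric} if $n_{\al0}$ is even and $u_{\al0},E_0$ are odd. This is possible when $n_+=n_-$ and $u_+=-u_-\geq0$. By uniqueness the symmetry persists, so symmetric solutions do satisfy both conditions $\phi(t,\pm\infty)=\Psi(n_\pm)$ for all $t$.

Put $\ka=1/m_i+1/m_e$. The plasma frequency at density $n$ is $\sqrt{\ka n}$. For an integer $l\geq1$, let $\mathcal Y$ be the Banach space of pairs $[g,\psi]$ with $g\in H^l$, $\psi\in C_0(\R)$ and $\psi'\in H^{l+1}$. Its norm is $\|g\|_{H^l}+\|\psi\|_{L^\infty}+\|\psi'\|_{H^{l+1}}$. Such a pair perturbs the data to
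\begin{equation}\label{pert}
n_{i0}+g+\psi'',\qquad n_{e0}+g,\qquad u_{i0},\qquad u_{e0},\qquad E_0+\psi'.
\end{equation}
For $[g,\psi]$ in a small open ball $B$ about the origin, \eqref{data} and \eqref{fin} still hold. The initial potential becomes $\phi_0+\psi$, with the same limits at $\pm\infty$.

\begin{theorem}\label{thmphi}
Assume \eqref{data}, \eqref{R} and \eqref{fin}.

\noindent$(i)$ The potential has finite limits at $x=\pm\infty$ for every $t$, and $\|\phi(t)\|_{L^\infty}\leq C(1+t)$.

\noindent$(ii)$ Let $\CK$ be a Schwartz function with $\int\CK=1$. Suppose that $\widehat\CK(\si)=\int e^{-i\si r}\CK(r)\,dr$ vanishes near the set $\{\pm\sqrt{\ka n}:n\in n^R(\R)\}$. Then
\[
\lim_{t\to+\infty}\sup_{x\in\R}\Big|\int_0^{+\infty}\CK(t-s)\phi(s,x)\,ds-\Psi\big(n^R(x/t)\big)\Big|=0.
\]

\noindent$(iii)$ Let $0<\beta(t)=o(t)$. For all $[g,\psi]$ in a residual subset of $B$, the solution with data \eqref{pert} satisfies
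\[
\limsup_{t\to+\infty}\frac1{\beta(t)}\osc_{x\in\R}\phi(t,x)=+\infty.
\]
If the data are symmetric, the same is true in the subspace of even pairs.
\end{theorem}

With $\beta=1$, part $(iii)$ shows that \eqref{exp2} fails for every choice of the additive constant in $\phi$. To place this in the setting of \cite{DL}, let $[n^r,u^r,\phi^r]$ be the smooth approximate wave used there, at time zero. Perturb the data $n_{e0}=n^r$, $n_{i0}=n^r+\pa_x^2\phi^r$, $u_{\al0}=u^r$, $\phi_0=\phi^r$. The resulting counterexamples satisfy the smallness hypothesis of \cite[Theorem 3.1]{DL} when the smoothing parameter there and $[g,\psi]$ are small. The symmetric case shows that, for two rarefaction waves, \eqref{exp2} can fail even when both boundary values are kept for all time.

\subsection{Proof of Theorem \ref{thmphi}}
Set
\[
\Omega=\frac{n_i}{m_i}+\frac{n_e}{m_e},\qquad
S=\sum_\al q_\al\Big(n_\al u_\al^2+\frac{P_\al(n_\al)}{m_\al}-\frac{\mu_\al}{m_\al}\pa_xu_\al\Big).
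\]
The momentum equations and \eqref{Amp} give
\begin{equation}\label{osc}
\pa_tE=-j,\qquad \pa_tj+\pa_xS=\Omega E.
\end{equation}
By Theorem \ref{thm2}, $E$ and $j$ are bounded in $L^2$. Write $\om=\sqrt{\ka n_+}$, and let $S_+$ be the value of $S$ at the right end state.

\medskip
\noindent{\bf Step 1.} {\it Proof of $(i)$.}

By \eqref{osc}, $I(t)=\int_a^bE\,dx$ satisfies
\begin{equation}\label{ode}
I''+\om^2I=S(t,b)-S(t,a)-\int_a^b(\Omega-\om^2)E\,dx.
\end{equation}
As $a\to+\infty$, the right-hand side tends to zero in $L^1(0,T)$, uniformly in $b>a$. By \eqref{fin}, so do $I(0)$ and $I'(0)$. The same argument works at $-\infty$, with $n_-$ in place of $n_+$. By Cauchy's criterion, \eqref{fin} therefore holds at all times, with uniform convergence on $[0,T]$.

Choose $A$ such that $n^R=n_\pm$ on $\{\pm x/t\geq A\}$. Fix $t$ and let $b>a\geq A(1+t)$. By \eqref{total}, at times $s\leq t$ the right-hand side of \eqref{ode} is bounded by $C(1+\sum_\al\|\pa_x^2u_\al(s)\|^2)$. Hence $|I(t)|\leq C(1+t)$, and similarly on the left. The remaining interval contributes $\int_{|x|\leq A(1+t)}|E|\,dx\leq C(1+t)^{1/2}$. This proves $(i)$.

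\medskip
\noindent{\bf Step 2.} {\it Proof of $(ii)$.}

Choose a compact interval $\mathcal I\subset(0,\infty)$ whose interior contains $n^R(\R)$, such that $\widehat\CK$ vanishes near $\pm\sqrt{\ka\mathcal I}$. For $\nu\in\mathcal I$ define $k(\cdot,\nu)$ by $\widehat k(\si,\nu)=\widehat\CK(\si)/(\ka\nu-\si^2)$. It is a Schwartz function depending smoothly on $\nu$, and
\[
k_{rr}+\ka\nu k=\CK,\qquad \int k(r,\nu)\,dr=\frac1{\ka\nu}.
\]
Let $n=\Omega/\ka$, which is a convex combination of $n_i$ and $n_e$. By \eqref{limit}, there is $t_1$ such that $n(s,x)\in\mathcal I$ for $s\geq t_1$. Evaluating $k$ and its derivatives at $(t-s,n(s,x))$, we obtain from \eqref{osc}
\begin{equation}\label{filter}
\CK(t-s)E=\pa_s(kj-k_rE)-(k_\nu j-k_{r\nu}E)\pa_sn+k\,\pa_xS.
\end{equation}
We integrate over $s>t_1$ and $a<x<b$, and let $t\to+\infty$. All estimates below are uniform in $a$ and $b$.

The first term on the right leaves a boundary term at $s=t_1$. On each half-line we may replace $n(t_1,x)$ by $n_\pm$, with an error $O(\langle t-t_1\rangle^{-2})$, since $n-n_\pm$, $j$ and $E$ are square integrable there. The primitives of $E(t_1)$ and $j(t_1)$ are bounded by Step 1. So the boundary term tends to zero. The second term contributes at most $C\int_{t_1}^\infty\langle t-s\rangle^{-2}\|\pa_sn\|\,ds$. This tends to zero, because $\|\pa_sn\|\to0$ by \eqref{limit} and the continuity equations.

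In the third term write $S=S_0(n)+S_1$, where $S_0=P_i/m_i-P_e/m_e$. Then
\[
S_0'(\nu)=\ka\nu\Psi'(\nu),\qquad |S_1|\leq C\Big(|n_i-n_e|+|u_i-u_e|+\sum_\al|\pa_xu_\al|\Big).
\]
Integration by parts and Theorem \ref{thm2} give
\[
\Big|\int_a^bk\,\pa_xS_1\,dx\Big|\leq C\,\frac{\|S_1\|_{L^\infty}+\|\pa_xn\|\,\|S_1\|}{\langle t-s\rangle^2}
\leq C\,\frac{\epsilon(s)+\sum_\al\|\pa_x^2u_\al(s)\|}{\langle t-s\rangle^2},
\]
where $\epsilon$ is bounded and tends to zero. Since $\|\pa_x^2u_\al\|\in L^2(0,\infty)$, the integral of this over $s>t_1$ tends to zero.

Finally, put $H(r,\nu)=\int_{n_-}^\nu k(r,\nu')S_0'(\nu')\,d\nu'$. Then
\[
\int_a^bk\,\pa_xS_0(n)\,dx=H(t-s,n(s,x))\Big|_{x=a}^{x=b},\qquad \int H(r,\nu)\,dr=\Psi(\nu)-\Psi(n_-).
\]
For each fixed $r$, $n(t-r,x)-n^R(x/t)\to0$ uniformly in $x$. By dominated convergence in $r=t-s$, \eqref{filter} yields
\[
\int_{t_1}^{+\infty}\CK(t-s)\big(\phi(s,b)-\phi(s,a)\big)ds=\Psi(n^R(b/t))-\Psi(n^R(a/t))+o(1).
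\]
By $(i)$ we may let $a\to-\infty$, and the times $s\leq t_1$ contribute $o(1)$. This proves $(ii)$.

\medskip
\noindent{\bf Step 3.} {\it Proof of $(iii)$.}

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ for $x\leq0$ and $\zeta=1$ for $x\geq1$. Set
\[
\Lambda(t)=\int\zeta E\,dx=\phi(t,+\infty)-\int\zeta'\phi\,dx,
\]
so that $|\Lambda|\leq\osc\phi$. Let $b\to+\infty$ in \eqref{ode} and integrate against $\zeta'(a)\,da$. We get
\begin{equation}\label{Lam}
\Lambda''+\om^2\Lambda=\mathcal F:=-\int\zeta(\Omega-\om^2)E\,dx-\int\zeta'(S-S_+)\,dx.
\end{equation}
After one integration by parts in the viscous terms, $\mathcal F$ contains no derivative of the solution. The perturbation \eqref{pert} changes $\Lambda(0)$ and $\Lambda'(0)$ by
\begin{equation}\label{init}
-\int\zeta'\psi\,dx\qquad\text{and}\qquad\int\big(\psi'\pa_x(\zeta u_{i0})-\zeta g(u_{i0}-u_{e0})\big)dx,
\end{equation}
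respectively. By Theorem \ref{thm2} and Lemma \ref{local}$(ii)$, $\Lambda(t)$ is therefore a continuous function of $[g,\psi]\in B$ for each $t$.

Suppose that $(iii)$ fails. By Baire's theorem, there are an integer $N$ and a ball in $B$ on which
\begin{equation}\label{baire}
|\Lambda(t)|\leq N\beta(t)\qquad\text{for all }t\geq N.
\end{equation}
Let $U=[n_\al,u_\al,E]$ be the solution corresponding to the center of this ball. Fix $0\neq\varphi\in C_c^\infty(1,2)$ and a small $\varepsilon>0$. For large $L$ define
\[
\psi_L(x)=c_LL^{-1/4}\varphi(x/L)\sin(L^{-1/4}x),\qquad g_L=\psi_L',
\]
with $c_L>0$ chosen so that $\|g_L\|=\varepsilon$. The numbers $c_L$ are bounded, and
\begin{equation}\label{packet}
\|\psi_L\|_{L^\infty}+\|g_L\|_{L^\infty}+\|g_L'\|_{H^l}\to0\qquad\text{as }L\to\infty.
\end{equation}
In particular $g_L\rightharpoonup0$ in $L^2$. If $\varepsilon$ is small and $L$ is large, adding $[g_L,\psi_L]$ to the center keeps us in the ball. Denote the corresponding solution by $U_L$.

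On a fixed interval $[0,T]$ we compare $U_L$ with $U^*=[n_\al^*,u_\al^*,E^*]$, where
\[
n_\al^*=n_\al+g_L,\qquad u_\al^*=u_\al+b_\al,\qquad b_\al=\frac{q_\al\sin\om t}{m_\al\om}\,g_L,\qquad E^*=E+g_L\cos\om t.
\]
We have $m_\al\pa_tb_\al=q_\al g_L\cos\om t$ and $n_+(b_i-b_e)=\om g_L\sin\om t$. So the residuals of $U^*$ in the continuity equations, the momentum equations and \eqref{Amp} are
\begin{gather*}
\pa_x(g_Lu_\al+n_\al^*b_\al),\\
\begin{multlined}
m_\al g_L(\pa_tu_\al+u_\al\pa_xu_\al)+m_\al n_\al^*(b_\al\pa_xu_\al+u_\al^*\pa_xb_\al)
\end{multlined}\\
{}+\pa_x\big(P_\al(n_\al^*)-P_\al(n_\al)\big)-q_\al g_LE-\mu_\al\pa_x^2b_\al,\\
g_L(u_i-u_e)+\sum_\al q_\al(n_\al^*-n_+)b_\al,
\end{gather*}
where the two middle lines form one expression. They are supported in $x>0$. Each term is bounded either by $C(|g_L'|+|g_L''|)$, or by $|g_L|$ times a function bounded in $L^2((0,T)\times\R_+)$. By \eqref{packet}, the residuals tend to zero in $L^2((0,T)\times\R)$. Also $\|U_L(0)-U^*(0)\|=\|g_L'\|\to0$. The solutions $U_L$ are bounded in the class \eqref{class} by Theorem \ref{thm2}. Thus Lemma \ref{local}$(ii)$ gives $\sup_{[0,T]}\|U_L-U^*\|\to0$.

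Insert this in \eqref{Lam}. The terms linear in $g_L$ tend to zero by weak convergence, and so do the changes \eqref{init}. What remains is
\[
\mathcal F_L(t)-\mathcal F(t)\to-\ka\varepsilon^2\cos\om t,
\]
boundedly on $[0,T]$. This forcing is resonant. Since $T$ is arbitrary, for every $t$
\[
\lim_{L\to\infty}\big(\Lambda_L(t)-\Lambda(t)\big)=-\frac{\ka\varepsilon^2}{2\om}\,t\sin\om t.
\]
By \eqref{baire}, this is at most $2N\beta(t)$ in absolute value for all $t\geq N$. That contradicts $\beta(t)=o(t)$.

In the symmetric case, add to $[g_L,\psi_L]$ and to $U^*-U$ their images under the reflection $[x,u_\al,E]\mapsto[-x,-u_\al,-E]$. The residuals still tend to zero, and the new packet is supported where $\zeta=0$. The rest of the argument is unchanged. \qed

\section{Appendix}

We record two standard facts used above.

\begin{lemma}\label{local}
$(i)$ For data satisfying \eqref{data}, there is a unique strong solution on some interval $[0,T]$. The time $T$ depends only on an upper bound for the norms in \eqref{data} and a lower bound for $n_{\al0}$.

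\noindent$(ii)$ Let $U$ be a strong solution on $[0,T]$. Let $U^*$ belong to the class \eqref{class} and satisfy the continuity equations, the momentum equations and \eqref{Amp} up to a residual $\mathcal R\in L^2((0,T)\times\R)$. Then
\[
\sup_{0\leq t\leq T}\|U-U^*\|^2\leq C\Big(\|(U-U^*)(0)\|^2+\int_0^T\|\mathcal R\|^2dt\Big).
\]
Here $C$ depends only on $T$, on the norms of $U,U^*$ in \eqref{class} and on lower bounds for their densities.
\end{lemma}

\begin{proof}
We start with $(ii)$. Write $\Delta f=f-f^*$ and omit the index $\al$. Up to the residuals,
\begin{gather*}
\pa_t\Delta n+\pa_x(u\Delta n)+\pa_x(n^*\Delta u)=0,\qquad \pa_t\Delta E=-\Delta j,\\
m_\al n(\pa_t+u\pa_x)\Delta u-\mu_\al\pa_x^2\Delta u+\pa_x\Delta P_\al
=q_\al\Delta(nE)-m_\al\big(\Delta n\,\pa_tu^*+\Delta(nu)\,\pa_xu^*\big).
\end{gather*}
Multiply these equations by $\Delta n$, $\Delta E$ and $\Delta u$, respectively. In the terms containing $\pa_xn^*$, $\pa_tu^*$ or $E^*$, use $\|\Delta u\|_{L^\infty}\leq C\|\Delta u\|_{H^1}$, and absorb $\pa_x\Delta u$ by the viscosity. Then $G=\|\Delta E\|^2+\sum_\al\int(|\Delta n_\al|^2+m_\al n_\al|\Delta u_\al|^2)\,dx$ satisfies
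\[
G'\leq C\Big(1+\sum_\al\big(\|\pa_x[u_\al,u_\al^*]\|_{L^\infty}+\|\pa_tu_\al^*\|^2\big)\Big)G+C\|\mathcal R\|^2.
\]
Gronwall's inequality gives $(ii)$, and with it the uniqueness in $(i)$.

Existence follows from the usual iteration. Given one iterate, solve the linear continuity equations with its velocities, define the new field by \eqref{Amp} with its current, and solve the linear parabolic equations for the new velocities. The $H^1$ norms and the lower bounds of the new densities are controlled by $\int_0^T\|\pa_xu_\al\|_{H^1}dt\leq C\sqrt T$. The parabolic $H^1$ estimate then bounds the iterates in the class \eqref{class} for small $T$. The computation above shows that they converge in $L^\infty(0,T;L^2)$. The limit satisfies $\pa_t(\pa_xE-n_i+n_e)=0$, so it solves \eqref{NSP}.
\end{proof}

\end{document}
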